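\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\vf}{\mathfrak{v}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\meas}{meas}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the critical velocity averaging lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nariyoshi's critical averaging lemma for stochastic hyperbolic-parabolic equations, for its whole range of exponents and source terms. One resolvent identity splits the average into three parts, and the symbol is never differentiated in the velocity. Consequently, the coefficients need only be measurable and locally bounded.
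\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the compactness of the velocity averages
\[
\int_\R f_n(t,x,v)\,\eta(v)\,dv
\]
of solutions to the equations
\begin{equation}\label{intro}
\partial_t f_n+a(v)\cdot\nabla_x f_n-b(v):D_x^2f_n=S_n
\qquad\text{in }\R_t\times\R^N_x\times\R_v .
\end{equation}
The matrix $b(v)\ge0$ may degenerate, and the source $S_n$ may contain derivatives and noise. Such equations arise as kinetic formulations of nonlinear convection-diffusion equations; see \textsc{P.-L. Lions--B. Perthame--E. Tadmor} \cite{LPT} and \textsc{G.-Q. Chen--B. Perthame} \cite{CP}. There, compactness of the averages is what permits passage to the limit in the nonlinear terms.

For transport equations, the theory goes back to \textsc{V. I. Agoshkov} \cite{A} and \textsc{F. Golse} \textit{et al.} \cite{GLPS}. It was developed in $L^p$ by \textsc{R. J. DiPerna--P.-L. Lions--Y. Meyer} \cite{DLM}, and \textsc{B. Perthame--P. E. Souganidis} \cite{PS} reached the critical case, in which the source has the same order as the operator. For second-order equations, \textsc{E. Tadmor--T. Tao} \cite{TT} and \textsc{B. Gess--M. Hofmanov\'a} \cite{GH} obtained regularity under quantitative hypotheses on the symbol.

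A second line of work uses defect measures and their variants, and allows coefficients that depend on $x$. The results of \textsc{P. G\'erard} \cite{G} and \textsc{M. Lazar--D. Mitrovi\'c} \cite{LM} need $p\ge2$, and that of \textsc{M. Erceg--M. Mi\v sur--D. Mitrovi\'c} \cite{EMM} needs $p>2$. The one of \textsc{M. Erceg--K. H. Karlsen--D. Mitrovi\'c} \cite{EKM} allows $p>1$, but concerns first-order equations and compactness in $L^1_{\rm loc}$.

\textsc{J. F. Nariyoshi} \cite{N} proved a critical lemma for \eqref{intro} that covers every $1<p<\infty$, stochastic sources, and equations with both a hyperbolic and a parabolic phase. We know of no other proof of his theorem. His argument divides by the symbol and integrates by parts in $v$, which has several costs.
\begin{itemize}
\item The division is prepared by three frequency cut-offs, each with its own multiplier bound, and by a weight built from a regularized distance.
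\item The velocity derivatives of the source, possibly of fractional order, fall on all these factors. The resulting multipliers must be estimated in each phase.
\item Each kind of source has to be carried through these operations.
\end{itemize}

Our aim is a proof without these steps. Its main features are the following.
\begin{enumerate}
\item[(i)] The theorem is obtained in full, with the same sources and the same endpoint exponents.
\item[(ii)] The equation is tested only against finitely many fixed smooth functions of $v$. The order of the velocity derivatives thus plays no role, and neither does the regularity of $a$ and $b$.
\item[(iii)] Both phases are treated at once by one multiplier lemma. The tools are the theorems of Marcinkiewicz, Plancherel and Riesz--Thorin, and the It\^o isometry. No result of \cite{N} is used.
\end{enumerate}
Remark \ref{credit} lists the ideas that we borrow.

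\section{Main results}

\subsection{An illustrative example}
Take $N=1$, $b=0$ and $S=(1-\Delta_{t,x})^{1/2}\partial_vg$, and look at a single frequency $(\tau,\kappa)\neq0$. The Fourier coefficients $F(v)$ and $G(v)$ of $f$ and $g$ satisfy
\[
\sigma F=G',\qquad \sigma(v)=\frac{i(\tau+a(v)\kappa)}{\sqrt{1+\tau^2+\kappa^2}} .
\]
Hence, for every test function $\psi(v)$,
\[
\int\eta F\,dv=\int(\eta-\psi\sigma)F\,dv-\int\psi'G\,dv .
\]
The customary choice of $\psi$ is a truncation of $\eta/\sigma$, and then $\psi'$ involves $\sigma'$. But all that is needed is that $\eta-\psi\sigma$ be small in $L^2$. If $\sigma\ne0$ almost everywhere, this holds when $\ve$ is small and $\psi$ is \emph{any} test function close enough to $\eta/(\ve+\sigma)$ in $L^2$.

The proof below makes this choice for all frequencies at once. It regards $(\ve+\sigma(v))^{-1}$ as an operator on $L^p_{t,x}$, and approximates it by a finite sum of fixed operators with smooth scalar coefficients.

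\subsection{The statement of the main results}
Put $d=N+1$, $\xi=(\tau,\kappa)\in\R\times\R^N$, $\jp\xi=(1+|\xi|^2)^{1/2}$, $D=-i\nabla_{t,x}$ and $L^q=L^q(\R^d)$. The operator in \eqref{intro} is $\LL(D,v)$, where
\[
\LL(\xi,v)=i\big(\tau+a(v)\cdot\kappa\big)+\kappa\cdot b(v)\kappa .
\]
We assume that $a$ and $b$ are Borel and locally bounded, and that $b(v)$ is symmetric and nonnegative. Given a subspace $M\subset\R^N$, let $P$ be the orthogonal projection onto it, and let $\Delta_M=\operatorname{div}_x(P\nabla_x)$. Let $W$ be a cylindrical Wiener process over a separable Hilbert space $\mathcal H$, defined on a filtered probability space $\Omega$ satisfying the usual conditions.

Fix a finite set $\JJ$ and exponents $1<p,q_j<\infty$ $(j\in\JJ)$, $1\le r\le2$ and $\ell\ge0$. Write $\Lambda=(1-\Delta_v)^{\ell/2}$, and let $s$ be the minimum of $2$, $p$ and the $q_j$. We study
\begin{equation}\label{eq}
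\LL(D,v)f_n=\sum_{j\in\JJ}\jp D\Lambda g_{j,n}+\sum_{j\in\JJ}\Pi_j(v)\Delta_M\Lambda h_{j,n}+m(D_x)\Lambda\Phi_n\frac{dW}{dt},
\end{equation}
with $m(\kappa)$ specified below, under these hypotheses.
\begin{enumerate}
\item[(H1)] $(f_n)$ is bounded in $L^r(\Omega;L^p(\R^d\times\R))$.
\item[(H2)] $(g_{j,n})_n$ and $(h_{j,n})_n$ are relatively compact in $L^r(\Omega;L^{q_j}(\R^d\times\R))$.
\item[(H3)] $\Pi_j$ is continuous if $\ell=0$, and of class $C^{\ell-1,1}_{\rm loc}$ if $\ell$ is a positive integer. Otherwise, it is of class $C^{\lfloor\ell\rfloor,\alpha}_{\rm loc}$ with $\ell-\lfloor\ell\rfloor<\alpha\le1$.
\item[(H4)] The $\Phi_n$ are predictable and form a relatively compact sequence in the space $L^2(\Omega\times[0,\infty);HS(\mathcal H;L^2(\R^N\times\R)))$.
\item[(H5)] $\eta\in L^{p'}(\R)$ has compact support.
\end{enumerate}
Equation \eqref{eq} means that, for each $\phi\in C_c^\infty(\R^d\times\R)$, almost surely
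\begin{multline*}
-\int f_n\,(\partial_t\phi+a\cdot\nabla_x\phi+b:D_x^2\phi)
=\sum_j\int g_{j,n}\,\Lambda\jp D\phi+\sum_j\int h_{j,n}\,\Lambda(\Pi_j\Delta_M\phi)\\
+\int_0^\infty\big(\Lambda m(D_x)\phi(t),\,\Phi_n(t)\,dW(t)\big)_{L^2_{x,v}} .
\end{multline*}
Hypothesis (H3) serves only to make this meaningful. It gives
\begin{equation}\label{Pi}
\Lambda(\Pi_j\psi)\in L^q(\R)\qquad\text{for }\psi\in C_c^\infty(\R),\ 1<q<\infty ,
\end{equation}
because $H^{\ell,q}=W^{\ell,q}$ for integer $\ell$, and $B^{\ell'}_{q,\infty}\subset H^{\ell,q}$ for $\ell'>\ell$.

\begin{theorem}[Two phases]\label{main}
Assume \textup{(H1)--(H5)} and \eqref{eq} with $m(\kappa)=\jp\kappa^{1/2}$. Suppose that
\begin{enumerate}
\item[(a)] for every $v$, the range of $b(v)$ is $M$ or $\{0\}$, and $\supp\Pi_j\subset\supp b$;
\item[(b)] \textup{(nontransiency)} the boundary of $\{b=0\}$ meets $\supp\eta$ in a null set;
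\item[(c)] \textup{(nondegeneracy)} for every $(\tau,\kappa)\ne0$,
\[
\meas\{v\in\supp\eta:\ \tau+a(v)\cdot\kappa=0\text{ and }\kappa\cdot b(v)\kappa=0\}=0 .
\]
\end{enumerate}
Then, for every $\varphi\in L^1\cap L^\infty$, the sequence $\big(\varphi\int f_n\eta\,dv\big)$ is relatively compact in $L^r(\Omega;L^s)$.
\end{theorem}

This is the main theorem of \cite{N}, Theorem 2.1 there, without the assumption that $a$ and $b$ have the regularity (H3). The same proof gives its companions.

\begin{theorem}[One phase]\label{single}
Assume \textup{(H1)--(H5)} and \eqref{eq} with $m(\kappa)=\jp\kappa^{1/2}+|P\kappa|$. Suppose that $\ran b(v)\subset M$ for all $v$, and that \textup{(c)} holds with $(1-P)a$ in place of $a$. Then the conclusion of Theorem \ref{main} holds.
\end{theorem}

\begin{theorem}[Local version]\label{local}
Let $Q\subset\R^d$ be open. In either theorem above, require \eqref{eq} only in $Q\times\R$, and replace \textup{(H1)} by the following: $(f_n)$ is bounded in $L^r(\Omega;L^p_{\rm loc}(Q\times\R))$, and $\jp D^{-2}\big(\theta\int\psi f_n\,dv\big)$ is relatively compact in $L^r(\Omega;L^p)$ for all $\theta\in C_c^\infty(Q)$ and $\psi\in C_c^\infty(\R)$. Then $\big(\int f_n\eta\,dv\big)$ is relatively compact in $L^r(\Omega;L^s_{\rm loc}(Q))$.
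\end{theorem}

\begin{remark}[On the statements in \cite{N}]
Theorem 2.3 of \cite{N} is the case $\Pi_j=-1$, $h_{j,n}=g_{j,n}$ of Theorem \ref{single}. The compactness hypotheses on $(f_n)$ in Theorems 2.2 and 2.4 of \cite{N} imply the one in Theorem \ref{local}, as one sees by integrating against $\Lambda\psi$. Their supplement on compactness in $L^r(\Omega;L^z(Q))$, $z<p$, then follows from H\"older's inequality.
\end{remark}

\subsection{Outline of the paper}
Section \ref{s3} contains the complete proof of Theorem \ref{main}. Section \ref{s4} treats the two variants. Section \ref{s5} compares the argument with earlier ones and shows that hypothesis (b) cannot be dropped.

\section{Proof of Theorem \ref{main}}\label{s3}

Let $\mu$ be the finite measure $|\varphi|\,dt\,dx$, and let $Y=L^r(\Omega;L^s(\mu))$. Multiplication by $\varphi$ is bounded from $L^s(\mu)$ to $L^s$, so it suffices to prove that the averages are relatively compact in $Y$. Note the continuous maps $L^q\to L^q(\mu)\to L^s(\mu)$ for $q\ge s$.

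\subsection{The reduction to one phase}\label{red}
By H\"older's inequality, $\sup_n\|\int f_n\eta\,dv\|_Y\le C\|\eta\|_{p'}$. The weights for which the conclusion holds therefore form a closed subspace of $L^{p'}$. By truncation, we may assume that $\eta$ is bounded.

Let $I\supset\supp\eta$ be a bounded open interval, and put
\[
U_0=I\cap\operatorname{int}\{b=0\},\qquad U_1=I\setminus\overline{\{b=0\}} .
\]
By (b), $\eta=\eta1_{U_0}+\eta1_{U_1}$ almost everywhere, and we may treat the two parts separately. On $U_0$ both $b$ and the $\Pi_j$ vanish, so we may replace $M$ by $\{0\}$ there. On $U_1$ the kernel of $b(v)$ is $M^\perp$. In both cases, (c) leaves us in the following situation.
\begin{enumerate}
\item[(P1)] $\eta$ is bounded and vanishes outside a bounded open set $U$, on which $\ran b(v)\subset M$.
\item[(P2)] If $0\ne e\in M$, then $e\cdot b(v)e\ne0$ almost everywhere on $\{\eta\ne0\}$.
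\item[(P3)] If $0\ne(\tau,\kappa)\in\R\times M^\perp$, then $\tau+a(v)\cdot\kappa\ne0$ almost everywhere on $\{\eta\ne0\}$.
\item[(P4)] Equation \eqref{eq} holds in $\R^d\times U$, and $m(\kappa)^2\le2(\jp\kappa+|P\kappa|^2)$.
\end{enumerate}
From now on, these conditions replace (a)--(c), and $v$ ranges over $U$.

\subsection{The multipliers}
Define
\[
E(\xi)=\jp\xi+|P\kappa|^2,\qquad \sigma(\xi,v)=\frac{\LL(\xi,v)}{E(\xi)} .
\]
Since $\operatorname{Re}\sigma\ge0$, we have $|\ve+\sigma|\ge\ve$ for $\ve>0$. Let $\sigma(v)$ and $R_\ve(v)$ be the Fourier multipliers with symbols $\sigma(\cdot,v)$ and $(\ve+\sigma(\cdot,v))^{-1}$. We write $\|\cdot\|_{q\to q}$ for the norm of a multiplier on $L^q$.

We use the Marcinkiewicz theorem in this form (\cite[Ch.~IV, Theorem $6'$]{St}, \cite[Corollary 6.2.5]{Gr}): \emph{if $u\in C^\infty(\R^d)$ and $|\zeta^\beta\partial^\beta u(\zeta)|\le B$ for all $\zeta$ and all $\beta\in\{0,1\}^d$, then $\|u\|_{q\to q}\le C_{q,d}B$ for $1<q<\infty$.} Invertible linear substitutions preserve multiplier norms, so $\zeta$ may be any system of linear coordinates.

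\begin{lemma}\label{mult}
Let $1<q<\infty$.
\begin{enumerate}
\item[(i)] The quotients by $E$ of $1$, $\jp\xi$, $\tau$, $\kappa_k$ and $(P\kappa)_k(P\kappa)_l$ are $L^q$ multipliers.
\item[(ii)] $\|\ve R_\ve(v)\|_{q\to q}\le C_q$ for all $\ve>0$ and $v\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=(\zeta_0,\dots,\zeta_N)$ be linear coordinates with $C^{-1}|\xi|\le|\zeta|\le C|\xi|$. Call a function \emph{elementary} if it is a constant multiple of $\jp\xi$, or of a monomial in $\zeta$ of degree at most two. An elementary $u$ satisfies $|\zeta^\beta\partial_\zeta^\beta u|\le C|u|$ for $\beta\in\{0,1\}^d$.

Let $w$ be a nowhere vanishing sum of at most $2d$ elementary functions. Suppose that these summands, and a further elementary function $u$, are bounded in modulus by $|w|$. By the quotient rule, $\zeta^\beta\partial^\beta(u/w)$ is a fixed polynomial in the bounded ratios $\zeta^{\beta'}\partial^{\beta'}u/w$ and $\zeta^{\beta'}\partial^{\beta'}w/w$, where $\beta'\le\beta$. Hence
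\begin{equation}\label{quot}
\|u/w\|_{q\to q}\le C_q .
\end{equation}

Take an orthonormal basis $e_1,\dots,e_N$ whose first $N'$ vectors span $M$, and set $\zeta_k=e_k\cdot\kappa$ for $k\ge1$. With $\zeta_0=\tau$ and $w=E=\jp\xi+\zeta_1^2+\dots+\zeta_{N'}^2$, the bound \eqref{quot} gives (i).

For (ii), choose the basis so that also $b(v)e_k=\lambda_ke_k$, and set $\zeta_0=\tau+a(v)\cdot\kappa$. These coordinates are admissible uniformly in $v$, as $a$ is bounded on $U$. Now
\[
w=\ve E+\LL=\ve\jp\xi+\sum_{k\le N'}\ve\zeta_k^2+\sum_{k\le N'}\lambda_k\zeta_k^2+i\zeta_0 .
\]
The last summand is imaginary and the others are nonnegative, so each is bounded by $|w|$. The symbol of $\ve R_\ve(v)$ is $\ve E/w$, and $\ve E$ is the sum of the first $N'+1$ summands. Thus \eqref{quot} applies.
\end{proof}

By (i) and (P1), $\sigma(v)$ is a linear combination of fixed bounded operators on $L^q$, with coefficients $1$, $a_k(v)$ and $b_{kl}(v)$. In particular, it is bounded uniformly in $v$. The identity $R_\ve(v)-R_\ve(v')=R_\ve(v)(\sigma(v')-\sigma(v))R_\ve(v')$ and (ii) then give
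\begin{equation}\label{lip}
\|R_\ve(v)-R_\ve(v')\|_{q\to q}\le C_q\,\ve^{-2}\big(|a(v)-a(v')|+|b(v)-b(v')|\big).
\end{equation}
So $\sigma(v)$ and $R_\ve(v)$ are measurable in $v$ for the operator norm.

\subsection{The decomposition of the average}
Given finitely many $v_k\in U$ and $\psi_k\in C_c^\infty(U)$, put $\Psi(v)=\sum_k\psi_k(v)R_\ve(v_k)$. Since $\ve R_\ve+R_\ve\sigma=1$,
\[
\eta=\ve\eta R_\ve+(\eta R_\ve-\Psi)\sigma+\Psi\sigma .
\]
Applying this to $f_n(v)\in L^p$ and integrating over $U$, we obtain
\begin{align}
\int\eta f_n\,dv
&=\int\ve\eta R_\ve f_n\,dv+\int(\eta R_\ve-\Psi)\sigma f_n\,dv+\sum_kR_\ve(v_k)\int\psi_k\sigma f_n\,dv\notag\\
&=:\vf_n^{(1)}+\vf_n^{(2)}+\vf_n^{(3)}.\label{dec}
\end{align}

\subsection{The analysis of $\vf_n^{(1)}$}

\begin{lemma}\label{one}
$\sup_n\|\vf_n^{(1)}\|_Y\to0$ as $\ve\to0$.
\end{lemma}

\begin{proof}
Let $A_\ve f=\int\ve\eta R_\ve f\,dv$. By Lemma \ref{mult}(ii), the operators $A_\ve:L^q(\R^d\times U)\to L^q(\mu)$ are bounded uniformly in $\ve$, for each $1<q<\infty$. It suffices to show that their norms tend to zero for $q=2$. The Riesz--Thorin theorem then gives the same for $q=p$, and (H1) concludes the proof.

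By the Cauchy--Schwarz inequality,
\[
|\widehat{A_\ve f}(\xi)|\le\omega_\ve(\xi)\,\|\hat f(\xi,\cdot)\|_{L^2(U)},\qquad
\omega_\ve(\xi)=\Big\|\frac{\ve\eta}{\ve+\sigma(\xi,\cdot)}\Big\|_{L^2(U)}\le\|\eta\|_2 .
\]
Let $\gamma>0$. Estimate the part of $A_\ve f$ with frequencies $|\xi|<\gamma$ in $L^\infty$, by the $L^1$ norm of its Fourier transform. Estimate the rest in $L^2$, by Plancherel's theorem. This yields
\[
\|A_\ve f\|_{L^2(\mu)}\le C\Big(\gamma^{d/2}+\sup_{|\xi|\ge\gamma}\omega_\ve(\xi)\Big)\|f\|_2 .
\]
It remains to see that the supremum tends to zero with $\ve$, for fixed $\gamma$.

Take $\ve_\nu\to0$ and $\xi_\nu=(\tau_\nu,\kappa_\nu)$ with $|\xi_\nu|\ge\gamma$, and write $E_\nu=E(\xi_\nu)\ge1$. Along a subsequence, $\xi_\nu/E_\nu\to(\tau,\kappa)$ and $P\kappa_\nu/\sqrt{E_\nu}\to e\in M$. Therefore
\[
\sigma(\xi_\nu,v)\to i\big(\tau+a(v)\cdot\kappa\big)+e\cdot b(v)e .
\]
This limit is nonzero almost everywhere on $\{\eta\ne0\}$. If $e\ne0$, that follows from (P2). If $e=0$, then $P\kappa=0$ and $\jp{\xi_\nu}/E_\nu\to1$, so $|(\tau,\kappa)|\ge\gamma/\jp\gamma>0$ and (P3) applies. By dominated convergence, $\omega_{\ve_\nu}(\xi_\nu)\to0$ along the subsequence, as required.
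\end{proof}

\subsection{The analysis of $\vf_n^{(2)}$}

\begin{lemma}\label{two}
Given $\ve,\delta>0$, one can choose the $v_k$ and $\psi_k$ so that $\sup_n\|\vf_n^{(2)}\|_Y\le\delta$.
\end{lemma}

\begin{proof}
H\"older's inequality and the bound on $\sigma(v)$ give
\[
\sup_n\|\vf_n^{(2)}\|_Y\le C\Big(\int_U\|\eta(v)R_\ve(v)-\Psi(v)\|_{p\to p}^{p'}\,dv\Big)^{1/p'} .
\]
Partition $U$ into finitely many nonempty Borel sets $B_k$ on which $a$ and $b$ have small oscillation, and pick $v_k\in B_k$. By \eqref{lip}, $\sum_k\eta1_{B_k}R_\ve(v_k)$ is then as close to $\eta R_\ve$ as we wish in this norm. With the partition fixed, take $\psi_k\in C_c^\infty(U)$ sufficiently close to $\eta1_{B_k}$ in $L^{p'}(U)$.
\end{proof}

\subsection{The analysis of $\vf_n^{(3)}$}
Only here is the equation used. Call a sequence \emph{tame} if it is a finite sum of sequences, each relatively compact in $L^r(\Omega;L^q)$ for some $s\le q<\infty$. Tame sequences are relatively compact in $Y$. By Lemma \ref{mult}(ii), each $R_\ve(v_k)$ maps tame sequences to tame sequences. So the next lemma shows that $(\vf_n^{(3)})$ is relatively compact in $Y$.

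\begin{lemma}\label{three}
For every $\psi\in C_c^\infty(U)$, the sequence $\big(\int\psi\sigma f_n\,dv\big)$ is tame.
\end{lemma}

\begin{proof}
\textit{Step 1: the noise.} For $t\ge0$ and $u\in L^2(\R^N)$, let $K_tu=E(D)^{-1}(\delta_t\otimes m(D_x)u)$. With unitary Fourier transforms, this reads
\[
\widehat{K_tu}(\tau,\kappa)=\frac{e^{-it\tau}}{\sqrt{2\pi}}\,\frac{m(\kappa)}{E(\tau,\kappa)}\,\hat u(\kappa).
\]
For $\rho=\jp\kappa+|P\kappa|^2$ we have $E^2\ge\tau^2+\rho^2$ and $m^2\le2\rho$, whence $\int m^2E^{-2}\,d\tau\le2\pi$. Thus $K_t:L^2(\R^N)\to L^2$ has norm at most one, and it is strongly continuous in $t$. By the It\^o isometry,
\[
G_n=\int_0^\infty K_t\Big(\int\Phi_n(t)\,\Lambda\psi\,dv\Big)\,dW(t)\in L^2(\Omega;L^2)
\]
is the image of $\Phi_n$ under a bounded linear map. By (H4) and $r\le2$, the sequence $(G_n)$ is relatively compact in $L^r(\Omega;L^2)$.

\textit{Step 2: the equation.} Test \eqref{eq} with $\phi(t,x)\psi(v)$, where $\phi\in C_c^\infty(\R^d)$. Bounded linear functionals commute with the It\^o integral, so the stochastic term equals $\int G_n\,E(D)\phi$ almost surely. Written in this way, every term is almost surely continuous in $\phi$ for the topology of the Schwartz space. Letting $\phi$ run through a countable dense set, we obtain an almost sure identity of tempered distributions. Applying $E(D)^{-1}$ to it gives
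\begin{equation}\label{mom}
\int\psi\sigma f_n\,dv=\sum_j\frac{\jp D}{E(D)}\int g_{j,n}\,\Lambda\psi\,dv+\sum_j\frac{\Delta_M}{E(D)}\int h_{j,n}\,\Lambda(\Pi_j\psi)\,dv+G_n .
\end{equation}
Both $\Lambda\psi$ and $\Lambda(\Pi_j\psi)$ lie in $L^{q_j'}(\R)$, the latter by \eqref{Pi}. By (H2) and Lemma \ref{mult}(i), the terms with index $j$ are relatively compact in $L^r(\Omega;L^{q_j})$.
\end{proof}

\subsection{The conclusion of the proof of Theorem \ref{main}}
Let $\delta>0$. Choose $\ve$ by Lemma \ref{one} so that $\sup_n\|\vf_n^{(1)}\|_Y\le\delta$, and then $\Psi$ by Lemma \ref{two}. By \eqref{dec}, the averages lie within $2\delta$ of the relatively compact sequence $(\vf_n^{(3)})$. They are thus totally bounded in the Banach space $Y$. \qed

\section{Proof of Theorems \ref{single} and \ref{local}}\label{s4}

For Theorem \ref{single}, truncate $\eta$ as in Subsection \ref{red} and take $U=I$. Conditions (P1) and (P4) are clear. The nondegeneracy hypothesis gives (P2) when applied to $(0,e)$ with $e\in M$, and (P3) when applied to $\kappa\in M^\perp$. The rest of Section \ref{s3} is unchanged. \qed

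\medskip
For Theorem \ref{local}, fix $\theta\in C_c^\infty(Q)$. Section \ref{s3} involves only velocities in $I$, and uses the equation only in Lemma \ref{three}. It therefore suffices to prove that lemma for $\theta f_n$, and then to take $\varphi=1_{\supp\theta}$. Let $w_n$ be the right-hand side of \eqref{mom}, which is still tame. We have
\[
\LL(\theta f_n)=\theta\LL f_n+(\partial_t\theta+a\cdot\nabla_x\theta+b:D_x^2\theta)f_n-2\operatorname{div}_x(f_n\,b\nabla_x\theta),
\]
and $b\nabla_x\theta\in M$. Hence $\int\psi\sigma(\theta f_n)\,dv$ is the sum of $E(D)^{-1}\theta E(D)w_n$ and finitely many terms $Tu_n$. Here $T$ is $E(D)^{-1}$ or $(P\nabla_x)_kE(D)^{-1}$, and $u_n=\theta_1\int cf_n\,dv$ with $\theta_1\in C_c^\infty(Q)$ and $c\in L^\infty(U)$.

By Lemma \ref{mult}(i), the norm $\|E(D)u\|_q$ is equivalent to $\|u\|_{W^{1,q}}+\|\Delta_Mu\|_q$, for which multiplication by $\theta$ is bounded. By duality, $E(D)^{-1}\theta E(D)$ is bounded on every $L^q$ with $1<q<\infty$. So the first term is tame.

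For the other terms, let $J_\lambda=(1-\lambda\Delta_{t,x})^{-1}$. The symbol of $T$ is $O(\jp\xi^{-1/2})$, so $\|T-TJ_\lambda\|_{2\to2}\to0$ as $\lambda\to0$. These operators are uniformly bounded on each $L^q$, and interpolation gives $\|T-TJ_\lambda\|_{p\to p}\to0$. For fixed $\lambda$, the sequence $(J_\lambda u_n)$ is relatively compact in $L^r(\Omega;L^p)$, by hypothesis and the density of $C_c^\infty(U)$ in $L^{p'}(U)$. As $(u_n)$ is bounded in that space, $(Tu_n)$ is relatively compact there too. \qed

\section{Last remarks}\label{s5}

\begin{remark}[Comparison with earlier work]\label{credit}
Regularizing the inverse of the symbol by a small multiple of the critical weight is the method of \textsc{Perthame--Souganidis} \cite{PS}. Interpolating a small $L^2$ bound with a uniform $L^q$ bound follows \cite{DLM,TT}. From \textsc{Nariyoshi} \cite{N} we keep the separation of the phases, the weight $E$, and the use of $\varphi$ at low frequencies. Coordinates adapted to the coefficients are used with the Marcinkiewicz theorem in \cite{N,EMM}. The estimate of the noise is a form of the computation in \cite{GH,N}.

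The idea that velocity derivatives need not reach the coefficients is present in the defect-measure proofs \cite{G,LM}. The limit taken in Lemma \ref{one} recalls the anisotropic scalings of \cite{LM,Pa}, and step functions of $v$ are used to estimate families of multipliers in \cite{EM}. What we add is the identity \eqref{dec}, with $\Psi$ chosen by density in the operator norm. It brings that idea to the endpoint $L^p$ setting, and no defect measure is needed.
\end{remark}

\begin{remark}[On the nontransiency condition]
The paper \cite{N} ends by asking whether Theorem \ref{main} survives when $b$ vanishes on a Cantor set of positive measure. It does not. Let $N=1$, $a(v)=v$, $\eta=1_{[0,1]}$, $p=q_j=2$, $\ell=1$ and $h_{j,n}=\Phi_n=0$. Let $b\ge0$ be smooth, with $Z=\{b=0\}\cap[0,1]$ nowhere dense and of positive measure. Then (a) and (c) hold.

A function in $H^1(\R)$ that vanishes on $(0,1)\setminus Z$ vanishes on $[0,1]$, by continuity. So, by the Hahn--Banach theorem, for each $\delta>0$ there is $G\in C_c^\infty((0,1)\setminus Z)$ with $\|iv1_Z+G\|_{H^{-1}}<\delta$. Fix a real $\theta\in C_c^\infty(\R^2)$, not identically zero, and put
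\[
f=e^{i\lambda x}\theta(t,x)\Big(1_Z(v)+\frac{G(v)}{\lambda b(v)}\Big).
\]
Since $b1_Z=0$,
\[
\LL f=\lambda e^{i\lambda x}\theta\,(iv1_Z+G)+e^{i\lambda x}(F_0+\lambda^{-1}F_1),
\]
where $F_0,F_1\in L^2_v(H^1_{t,x})$ do not depend on $\lambda$. Moreover, $\lambda\|\jp D^{-1}(e^{i\lambda x}u)\|_2\le C\|u\|_{H^1}$. Hence $g=\jp D^{-1}\Lambda^{-1}\LL f$ satisfies $\|g\|_2\le C_\theta\delta+C_{\theta,G}\lambda^{-1}$ for $\lambda\ge1$.

Let $\delta_n\to0$, and let $\lambda_n\to\infty$ fast enough. Then $(f_n)$ is bounded in $L^2$ and $g_n\to0$ in $L^2$. However, the averages are $e^{i\lambda_nx}\theta\,(\meas Z+o(1))$, and no subsequence of them converges in $L^2$. Taking real parts gives a real example.
\end{remark}

\end{document}
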